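\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\vt}{\vartheta}
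\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Primitive Hida families of theta lifts]{Primitive Hida families of theta lifts from $\UU(1)$ to definite $\UU(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be a CM extension and let $p$ be a prime, possibly even or ramified, such that some place of $F$ above $p$ splits in $K$. For every totally definite unitary group in $n\geq2$ variables, we construct Hida families of theta lifts from $\UU(1)$ and prove that they are primitive, with no hypothesis on $L$-values or on the size of $p$. More precisely, the theta lift modulo $p$ is injective on the tensor product of the local theta lifts modulo $p$. This extends a theorem of Y.-S.~Lee for $n=2$ and removes its hypotheses.
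\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Petersson norm of a theta lift is an $L$-value. To conclude that this $L$-value produces congruences with other automorphic forms, one has to know that the lift is $p$-integral and nonzero modulo $p$. When the target group has cusps, both properties can often be read from a Fourier expansion, as for the CM forms in \cite{HT93}. A definite unitary group has no cusps. Harris \cite{Har99} studied the rationality of theta lifts between unitary groups by restricting them to tori. Modulo $p$, this leads to the simultaneous non-vanishing of several toric periods.

Let $K/F$ be a CM extension, and let $\chi$ be the Hecke character used to define the Weil representation. Lee \cite{Lee24} constructed a Hida family of theta lifts from $\UU(1)$ to the definite group $\{gg^*=\id_2\}$ by pulling back theta series from $\UU(2,2)$. He assumes that $p$ is odd and unramified in $F$, that every place above $2p$ splits in $K$, and that the lifted characters have parallel weight and ramify only at split places. The pull-back multiplies the theta lift by a factor which involves $L(\frac12,\chi)$, so this value must be nonzero. He proves that the family is primitive under two further conditions: a constant containing $L(\frac12,\chi)^2$ is a $p$-unit, and $\chi$ satisfies the hypotheses of \cite[Theorem A]{Hsi12}.

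The closest later work is that of Burungale, He, Kobayashi and Ota \cite{BHKO} for $F=\Q$, and of Burungale, He, Tian and Ye \cite{BHTY} for general $F$. For an ordinary prime $p\nmid 6\operatorname{disc}(F)$, the latter paper determines the valuation of almost all twists of a self-dual Hecke $L$-value in an anticyclotomic tower of degree one. It also compares the CM period with the period of the associated CM form on a definite quaternion algebra. These results belong to the case $n=2$.

Here we interpolate the theta lift itself, in every rank. Let $p$ be any prime, and let $\cP$ be a non-empty set of places of $F$ above $p$ which split in $K$. Let $G$ be any totally definite unitary group for $K/F$ in $n\geq2$ variables, with centre $Z=\UU(1)$. The input of the construction is a \emph{tame datum}. This is a Schwartz function $\phi$ away from $p$, with $p$-integral values, on which the maximal compact subgroup of $Z(\A_f^p)$ acts by a character. (If $\cP$ omits some places above $p$, we also fix a vector at those places.) The datum determines a quotient $\I$ of the Iwasawa algebra of $Z(F)\backslash Z(\A_f)$. A \emph{branch} is a character $\bar\eta\colon\I\to\overline{\mathbf F}_p$. A family is \emph{primitive} if it is nonzero on every branch, in which case all its specializations are nonzero modulo the maximal ideal.

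\begin{thm}\label{thm:intro1}
There is an $\I$-adic Hida family $\cF_\phi$ on $G$ which interpolates the theta lifts, normalized by CM periods, of the characters of $\I$ of all weights $k\geq0$, parallel or not.

Suppose that $\phi=\otimes_v\phi_v$, that each $\phi_v$ is nonzero on every branch, and that $\phi_v$ is a product of functions of one variable when $v$ splits in $K$. Then $\cF_\phi$ is primitive.
\end{thm}

See Theorem \ref{thm:family} and Corollary \ref{cor:primitive} for the details. The theta kernel is normalized independently of $\phi$ and of the lifted character. No condition is imposed on $L(\frac12,\chi)$, on class numbers or on conductors. Data as in the theorem exist whenever the theta lift is nonzero in characteristic zero (Remark \ref{rem:exist}). For $n\geq3$, ordinarity refers to the parabolic subgroup of type $(1,n-1)$.

In fact we determine exactly which tame data give primitive families. For $v\nmid p$, take the $\bar\eta$-eigenspace of the maximal compact subgroup of $Z(F_v)$ in the Weil representation over $\overline{\mathbf F}_p$. Let $\Pi_v(\bar\eta)$ be its largest quotient on which all of $Z(F_v)$ acts by $\bar\eta$. The value of $\cF_\phi$ on the branch $\bar\eta$ depends only on the class of $\phi$ in $\Pi(\bar\eta)=\bigotimes'_{v\nmid p}\Pi_v(\bar\eta)$. We show that there is no other source of vanishing.

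\begin{thm}\label{thm:intro2}
The theta lift modulo $p$ is injective on $\Pi(\bar\eta)$. Thus $\cF_\phi$ is nonzero on the branch $\bar\eta$ if and only if the class of $\phi$ in $\Pi(\bar\eta)$ is nonzero.
\end{thm}

This is Theorem \ref{thm:injective}. The condition $n\geq2$ cannot be dropped, since for $n=1$ the non-vanishing of the lift is governed by a central $L$-value \cite{Yan97}.

\subsection*{Congruence modules}
A primitive family generates a free direct summand of the module of Hida families. Consequently any perfect pairing $\mathbf B$ on that module gives a surjection $\mathbf B(\cdot,\cF_\phi)$ onto $\I$. Functionals of this kind are the motivation for \cite{Lee24}; see also \cite{Lee25}. We do not compute the self-pairing of $\cF_\phi$ in this article.

\subsection*{Structure of the article}
After fixing notation in \S1, we realize the Weil representation in \S2 on theta functions of abelian varieties with complex multiplication. In \S3 we show that good reduction defines a $p$-adic norm which is invariant under $G(\A_f)$. This replaces the pull-back from $\UU(n,n)$. The main step, Proposition \ref{prop:measure}, is a variant of results of Bannai and Kobayashi \cite{BK10}, and we give a direct proof.

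In \S4 we study the modules $\Pi_v(\bar\eta)$ and the periods of theta functions in rank one. For the periods we follow the strategy of Finis \cite{Fin06}, who applied Sinnott's method \cite{Sin87} to theta functions over imaginary quadratic fields. Proposition \ref{prop:rankone} is a counterpart of the results on $L$-values in \cite{Fin06} and \cite{BHTY}. We need it for all $p$ and for arbitrary eigenvectors modulo $p$, so we prove it in full. In \S5 we construct the family and prove the main theorems. The Schwartz function at $p$, and the idea of detecting primitivity by toric periods, are taken from \cite{Lee24}.

\section{Notations}

Let $F$ be totally real, and let $K$ be a totally imaginary quadratic extension with conjugation $x\mapsto\bar x$. We write $\A$ and $\A_f$ for the adeles and the finite adeles of $F$. A set of places used as a subscript selects those components, and as a superscript it omits them. Let $\oo_v$ be the ring of integers of $F_v$, with uniformizer $\varpi_v$. For each finite place $v$ which splits in $K$, we fix a labelling $v=w\bar w$.

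Fix a prime $p$ and identify $\C$ with $\C_p$. The symbol $|\cdot|$ always means the $p$-adic absolute value. Let $\OO$ be its valuation ring, $\fm$ the maximal ideal, and $\kk=\OO/\fm=\overline{\mathbf F}_p$.

\subsection{CM types}
Let $\cP$ be a non-empty set of split places above $p$, and let $\cQ$ be the set of the other places of $F$ above $p$. The usual ordinary setting is $\cQ=\emptyset$. Let $\Sigma_\cP$ be the set of embeddings $K\to\C_p$ which induce the place $w$ for some $v\in\cP$, and fix a CM type $\Sigma\supset\Sigma_\cP$. Each $\sigma\in\Sigma_\cP$ defines a homomorphism $F_\cP\to\C_p$. For $a\in F_\cP$ and $k\in\Z_{\geq0}[\Sigma_\cP]$, put $a^k=\prod_\sigma\sigma(a)^{k_\sigma}$.

\subsection{Unitary groups}
Let $W=K^n=W_1\oplus\dots\oplus W_n$ carry the skew-Hermitian form $\sum_i\delta_i\bar x_iy_i$, where $\bar\delta_i=-\delta_i$ and $\im\sigma(\delta_i)>0$ for $\sigma\in\Sigma$. Put $G=\UU(W)$, and let $Z=\UU(1)$ be its centre. Every totally definite unitary group for $K/F$ arises in this way, by diagonalizing and rescaling the form. We allow $n=1$ until \S5.

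The coordinates $z_{i\sigma}=\sigma(x_i)$, $\sigma\in\Sigma$, make $W_\R=W\otimes_\Q\R$ a complex vector space. Put
\[
H(z,z')=2\sum_{i,\sigma}\im\sigma(\delta_i)\,z_{i\sigma}\overline{z'_{i\sigma}},\qquad
E(x,y)=\im H(x,y)=\Tr_{K/\Q}\sum_i\delta_i\bar x_iy_i .
\]
At a finite place $v$ we use the following polarization $W_v=X_v\oplus Y_v$. If $v$ is non-split, then $X_v=F_v^n$ and $Y_v=\bigoplus_i\delta_iF_v$. If $v$ splits, then $X_v=W_{\bar w}=F_v^n$ and $Y_v=W_w$. In the split case the action on $X_v$ identifies $G(F_v)$ with $\GL_n(F_v)$ and $Z(F_v)$ with $F_v^\times$.

\subsection{Characters}
Let $U=\prod_vU_v$ be the maximal compact subgroup of $Z(\A_f)$. For $r\geq2$ put
\[
\fC=Z(F)\backslash Z(\A_f),\qquad J_r=1+p^r\oo_\cP\subset U_\cP,\qquad C_r=\fC/U^\cP J_r .
\]
The group $\fC$ is profinite and $C_r$ is finite. The intersection $Z(F)\cap U$ is the group of roots of unity of $K$, whose order we denote by $w_K$. Hence a subgroup of $U$ embeds in $\fC$ as soon as its projection to one place is torsion-free. This applies to $U^\cP J_r$.

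A character $\eta$ of $Z(F)\backslash Z(\A)$ has \emph{weight} $k\in\Z_{\geq0}[\Sigma_\cP]$ if $\eta_\infty(h)=\prod_{\sigma\in\Sigma_\cP}\sigma(h)^{k_\sigma}$. Its $p$-adic avatar is $\hat\eta(h)=\eta(h)h_\cP^{-k}$, a continuous character $\fC\to\OO^\times$.

\subsection{Measure}
We give $Z(F_\infty)U$ volume one in $Z(\A)$. Let $\psi$ be the character of $\A_\Q/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$.

\section{Weil representations}

\subsection{Schr\"odinger models}
Let $\cS=\cS_\infty\otimes\cS_f$ be the irreducible smooth representation of the Heisenberg group of $W(\A)$, with operators satisfying $\rho(x)\rho(y)=\psi(E(x,y)/2)\rho(x+y)$. We realize $\cS_f=\bigotimes'_v\cS_v$ on $C_c^\infty(\A_f^n)$ by taking $\cS_v=C_c^\infty(X_v)$ and
\[
\rho(y)\phi(x)=\phi(x+y)\quad(y\in X_v),\qquad \rho(t)\phi(x)=\psi(E(x,t))\phi(x)\quad(t\in Y_v).
\]

A Hecke character $\chi$ of $K$ which extends the quadratic character of $K/F$ determines the Weil representation $\omega=\otimes_v\omega_v$ of $G(\A)$ on $\cS$ \cite{Kud94,HKS96}. We use the following standard properties. The representation is smooth and unitary, and $\omega(g)\rho(x)=\rho(gx)\omega(g)$. The theta distribution $\Theta_\A$ on $\cS$ is invariant under $\rho(W)$ and $\omega(G(F))$. On the torus $\prod_i\UU(W_i)$, the triple $(\cS,\omega,\Theta_\A)$ is the tensor product of the triples attached to the $W_i$. At a split place, Schur's lemma gives a smooth character $\lambda_v$ of $F_v^\times$ such that
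\begin{equation}\label{eq:split}
\omega(g)\phi(x)=\lambda_v(\det g)\phi(g^{-1}x).
\end{equation}

Let $\varphi_0\in\cS_\infty$ be the Gaussian attached to $H$. The group $G(F_\infty)$ acts on it by a character of the determinant. Changing $\chi$ twists $\omega$ by an arbitrary automorphic character of the determinant, and $Z(F_\infty)U_\cP$ embeds as a closed subgroup of $Z(F)\backslash Z(\A)$. So we lose nothing by assuming that $G(F_\infty)$ fixes $\varphi_0$ and that $\lambda_v$ is unramified for $v\in\cP$.

The theta lift of $\eta$ with respect to $\Phi\in\cS$ is
\[
\theta_\Phi(\eta)(g)=\int_{Z(F)\backslash Z(\A)}\Theta_\A(\omega(gh)\Phi)\,\eta(h)^{-1}\,dh .
\]

\subsection{Theta functions}
The vector $\varphi_z=e^{\pi H(z,z)/2}\rho_\infty(-z)\varphi_0$ is holomorphic in $z\in W_\R$, and $\omega_\infty(g)\varphi_z=\varphi_{gz}$. We attach to $\vt\in\cS_f$ the entire function $\vt(z)=\Theta_\A(\varphi_z\otimes\vt)$. When $\rho$ and $\omega$ are applied to $\cS_f$, rational elements act through their finite components. The invariance of $\Theta_\A$ gives
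\begin{align}
(\rho(x)\vt)(z)&=e^{-\pi H(z,x)-\pi H(x,x)/2}\,\vt(z+x)&&(x\in W),\label{eq:rho}\\
(\omega(\gamma)\vt)(z)&=\vt(\gamma^{-1}z)&&(\gamma\in G(F)).\label{eq:gamma}
\end{align}

Call an $\OO_K$-lattice $L\subset W$ \emph{even} if $E(L,L)\subset2\Z$. Let $A_L=W_\R/L$, and let $\cL_L$ be the line bundle with Appell--Humbert data $(H,1)$ \cite[\S2]{Mum70}. It is symmetric and ample, and evaluation at $z=0$ rigidifies it. By \eqref{eq:rho}, the vectors fixed by $\rho(L)$ map to $H^0(A_L,\cL_L)$. This map is injective because $\cS_f$ is irreducible. It is bijective because both spaces have dimension $[L^\vee:L]^{1/2}$, where $L^\vee$ is the dual lattice. We therefore identify
\[
\cS_f=\cT:=\bigcup_L H^0(A_L,\cL_L).
\]
Put $\Theta(\vt)=\vt(0)$, a $G(F)$-invariant functional. For $k\in\Z_{\geq0}[\Sigma_\cP]$ put $\partial^k=\prod_\sigma(\partial/\partial z_{1\sigma})^{k_\sigma}$ and $\varphi^{(k)}=\partial^k\varphi_z|_{z=0}$. Then $Z(F_\infty)$ acts on $\varphi^{(k)}$ with weight $k$, and
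\begin{equation}\label{eq:derivative}
\Theta_\A(\varphi^{(k)}\otimes\vt)=\partial^k\vt(0).
\end{equation}

\section{Integral theta functions}

\subsection{Integral models}
The abelian variety $A_L$ has complex multiplication. It is therefore defined over $\overline\Q$, as is the symmetric bundle $\cL_L$, and it has potentially good reduction \cite{ST68}. So $(A_L,\cL_L)$ extends uniquely to an abelian scheme over $\OO$ with a rigidified ample line bundle. Homomorphisms, and isomorphisms of rigidified line bundles, also extend uniquely. We write $(\bar A_L,\bar\cL_L)$ for the special fibre.

The sections over $\OO$ form a finite free module with reduction $H^0(\bar A_L,\bar\cL_L)$. Let $\|\cdot\|$ be the norm on $H^0(A_L,\cL_L)$ which has this module as its unit ball. An isogeny of special fibres pulls back nonzero sections to nonzero sections. The norms are thus compatible as $L$ shrinks, and they define a norm on $\cT$. Put
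\[
\bar\cT=\{\|\vt\|\leq1\}/\{\|\vt\|<1\}=\bigcup_LH^0(\bar A_L,\bar\cL_L).
\]
An element $x\in W(\A_f)$ defines a torsion point of each $A_L$, since $W(\A_f)/\hat L=W/L$.

\begin{lem}\label{lem:norm}
The operators $\rho(x)$, $x\in W(\A_f)$, and $\omega(\gamma)$, $\gamma\in G(F)$, are isometries. For $L$ small enough, $\rho(x)$ is induced by an isomorphism over $\OO$ between $\cL_L$ and its translate by $x$. Moreover
\begin{equation}\label{eq:max}
\|\vt\|=\max_{x\in W(\A_f^p)}|\Theta(\rho(x)\vt)| .
\end{equation}
\end{lem}
\begin{proof}
For $\omega(\gamma)$, use \eqref{eq:gamma} and the isomorphism $(A_L,\cL_L)\cong(A_{\gamma L},\cL_{\gamma L})$.

For $\rho(x)$, take $L$ with $E(x,L)\subset\hat\Z$. On $H^0(A_L,\cL_L)$ we may replace $x$ by a nearby element of $W$. Then \eqref{eq:rho} defines an isomorphism between $\cL_L$ and its translate on the generic fibre. A scalar multiple of it extends to an isomorphism over $\OO$. The scalar is a unit, because $\rho(x)$ has finite order on $H^0(A_L,\cL_L)$.

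It follows that $\Theta(\rho(x)\vt)$ is the value of $\vt$ at $x$ in an $\OO$-basis of the fibre of $\cL_L$. This gives \eqref{eq:max}, since the prime-to-$p$ torsion is Zariski dense in $\bar A_L$.
\end{proof}

By \eqref{eq:max}, we have $\|\vt_1\otimes\dots\otimes\vt_n\|=\prod_i\|\vt_i\|$ for theta functions $\vt_i$ attached to the $W_i$.

\subsection{Trivializations at torsion points}\label{sec:triv}
Let $S$ be a finite set of split places, and put $Y=Y_S$ and $Y_L=Y\cap\hat L$. Then $Y/Y_L=\prod_{v\in S}A_L[w^\infty]$. Since $Y$ is isotropic, $\rho$ is a homomorphism on it. Given $t\in Y$, choose $x\in W$ close to $t$ in $W(\A_f)$. The function $x+z\mapsto e^{\pi H(z,x)+\pi H(x,x)/2}$ defines a germ $s_t$ of trivialization of $\cL_L$ at $t$, and
\begin{equation}\label{eq:st}
(\vt/s_t)(t+z)=(\rho(t)\vt)(z).
\end{equation}
This formula shows that $s_t$ depends only on the point $t\in Y/Y_L$. By Lemma \ref{lem:norm}, its value at $t$ is an $\OO$-basis of the fibre.

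Choose $\beta\in\OO_K$ which is a non-unit at $w$ and a unit at $\bar w$ for every $v\in S$. We have $H(\beta z,\beta z')=H(\bar\beta z,\bar\beta z')$. Hence $[\beta]^*\cL_L=[\bar\beta]^*\cL_L$ as rigidified bundles, and
\begin{equation}\label{eq:beta}
[\beta]^*s_{\beta t}=[\bar\beta]^*s_{\bar\beta t}\quad\text{near }t .
\end{equation}
Every point of $Y/Y_L$ is killed by a power of $\beta/\bar\beta$. So \eqref{eq:beta} determines the values of all the $s_t$ from the rigidification.

\subsection{$p$-adic expansions}
A locally constant function $f$ on $X_\cP=F_\cP^n$ acts on $\cS_\cP$, and hence on $\cT$, by multiplication. We write this action as $f\cdot\vt$.

\begin{prop}\label{prop:measure}
For $\vt\in\cT$, the distribution $\mm_\vt(f)=\Theta(f\cdot\vt)$ on $X_\cP$ is a compactly supported measure of norm at most $\|\vt\|$. There are constants $\Omega_\sigma\in\C_p^\times$, $\sigma\in\Sigma_\cP$, independent of $\vt$, such that
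\[
\int x_1^k\,d\mm_\vt=\Omega^{-k}\,\partial^k\vt(0)\qquad(k\in\Z_{\geq0}[\Sigma_\cP]).
\]
\end{prop}
\begin{proof}
We may assume that $\vt\in H^0(A_L,\cL_L)$ has norm one. Take $S=\cP$ in \S\ref{sec:triv}. Since $\Sigma\supset\Sigma_\cP$, the $p$-divisible group $\prod_{v\in\cP}A_L[w^\infty]$ over $\OO$ has dimension equal to its height. It therefore comes from a formal torus $\cH$. The characters $\kappa_x$ of $\cH$ are indexed by the lattice $X_L\subset X_\cP$ dual to $Y_L$, with $\kappa_x(t)=\psi(E(x,t))$ for $t\in Y/Y_L$. The functions on $\cH$ are the integrals $\int\kappa_x\,d\mm(x)$, where $\mm$ is an $\OO$-valued measure on $X_L$.

The $z_{i\sigma}$ with $\sigma\in\Sigma_\cP$ are coordinates on the Lie algebra of $\cH$ over $\C_p$. In the rest of the proof, $z$ lies in this subspace. The pairing $d\kappa_x(z)$ between it and $X_\cP\otimes_{\Q_p}\C_p$ is perfect and independent of $L$. It is compatible with the action of $F$ and with the decomposition $W=\bigoplus W_i$. Therefore
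\[
\kappa_x(t+z)=\psi(E(x,t))\exp\Big(\sum_{i,\sigma}\Omega_{i\sigma}\,\sigma(x_i)z_{i\sigma}\Big)
\]
as formal series in $z$, for certain $\Omega_{i\sigma}\neq0$. Put $\Omega_\sigma=\Omega_{1\sigma}$.

On $\cH$, the element $\bar\beta$ is invertible and the powers of $\gamma=\beta/\bar\beta$ tend to zero. Choose a trivialization $s'$ of $\cL_L$ over $\cH$ with $s'(0)=1$, and write $[\beta]^*s'=[\bar\beta]^*(fs')$. Then $f(0)=1$, so the product $s=s'\prod_{j\geq0}f\circ\gamma^j$ converges to a trivialization over $\cH$. It satisfies $s(0)=1$ and $[\beta]^*s=[\bar\beta]^*s$.

By \eqref{eq:beta}, the formal series $u_t(z)=(s/s_t)(t+z)$ satisfy $u_t(z)=u_{\gamma t}(\gamma z)$. Since $|\sigma(\gamma)|<1$ for $\sigma\in\Sigma_\cP$, this forces $u_0=1$. By iteration, $u_t=1$ for all $t$. Let $\mm$ be the measure corresponding to the function $\vt/s$ on $\cH$. Then \eqref{eq:st} becomes
\[
(\rho(t)\vt)(z)=\int\kappa_x(t+z)\,d\mm(x).
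\]
At $z=0$, this says that $\mm$ and $\mm_\vt$ agree on the functions $\psi(E(\cdot,t))$. Both are supported on $X_L$, because $\rho(Y_L)$ fixes $\vt$. Hence $\mm=\mm_\vt$. The formula for the moments follows by taking $t=0$ and differentiating.
\end{proof}

By construction, $\Omega=(\Omega_\sigma)$ is the ratio $\Omega_\infty/\Omega_p$ of the complex and $p$-adic CM periods \cite{Kat78}, for the trivialization of $\cH$ given by $\psi$.

\begin{prop}\label{prop:isometry}
There is a norm on $\cS_\cQ$ for which $\|\cdot\|$ is the supremum norm on $\cT=C_c^\infty((\A_f^\cQ)^n,\cS_\cQ)$. The group $G(\A_f)$ acts on $\cT$ by isometries.
\end{prop}
\begin{proof}
Let $v\notin\cQ$. We claim that multiplication by the characteristic function of a compact open subset of $X_v$ does not increase norms. For $v\in\cP$, this follows from \eqref{eq:max} and Proposition \ref{prop:measure}. For $v\nmid p$, use Fourier inversion on a finite group of order prime to $p$. It expresses the operator, on any given vector, as an $\OO$-linear combination of the $\rho(t)$ with $t\in Y_v$.

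Write $\vt=\sum_j\id_{x_j+M}\otimes\xi_j$, where $M=\prod_vM_v$ is a compact open subgroup, the cosets are distinct, and $\xi_j\in\cS_\cQ$. The claim and the invariance under translations give $\|\vt\|=\max_j\|\id_M\otimes\xi_j\|$. The same formula for a smaller $M$ shows that $\|\id_M\otimes\xi\|$ is independent of $M$. This proves the first assertion.

The argument also shows that every $\rho$-invariant ultrametric norm on $\cS_f^p$ is a multiple of the supremum norm. So for $g\in G(\A_f^p)$, a scalar multiple of $\omega(g)$ is an automorphism of $C_c^\infty((\A_f^p)^n,\OO)$. Hence $\omega(g)$ multiplies the norm on $\cT$ by a constant.

Now let $g\in G(\A_f)$, and take two nonzero vectors in $\cT$. By weak approximation, $g=\gamma g'u$ with $\gamma\in G(F)$, $g'\in G(\A_f^p)$ and $u$ fixing both vectors. It follows that $c(g)=\|\omega(g)\vt\|/\|\vt\|$ is independent of $\vt$. The homomorphism $c\colon G(\A_f)\to\R_{>0}$ is trivial on $G(F)$ and on an open subgroup. Its image is finite by the finiteness of class numbers, so $c=1$.
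\end{proof}

In particular, $\omega_v$ preserves the $\OO$-valued functions for $v\notin\cQ$, and $\lambda_v$ takes unit values when such a place splits. The operators $\rho$ and $\omega$ and the functional $\Theta$ pass to $\bar\cT$, where we keep the same notation.

\begin{rem}\label{rem:period}
If $\cQ=\emptyset$, then $\cS_\cQ$ is a line and the norm is determined by one constant. This constant is a CM period, although we shall not use the fact. Let $\Lambda\subset W$ be a self-dual $\Z$-lattice. A symplectic basis gives coordinates $u_1,\dots,u_g$ on $W_\R$ in which $\Lambda=\Z^g+\boldsymbol\tau\Z^g$. Let $\vt_\Lambda\in\cT$ be Riemann's function $\theta(u,\boldsymbol\tau)$ multiplied by $\exp(\frac\pi2\,{}^tu(\im\boldsymbol\tau)^{-1}u)$. Moret-Bailly \cite{MB90} shows that $\theta^{\otimes8}\otimes((2\pi i)^gdu_1\wedge\dots\wedge du_g)^{\otimes4}$ is an integral basis of $H^0(\cL)^{\otimes8}\otimes H^0(\Omega^g)^{\otimes4}$. So if $\Omega_\Lambda(2\pi i)^gdu_1\wedge\dots\wedge du_g$ is a N\'eron differential of $W_\R/\Lambda$, then $\Omega_\Lambda^{-1/2}\vt_\Lambda$ has norm one.
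\end{rem}

\section{Main computations}

\subsection{Local theta lifts modulo $p$}
Let $v\nmid p$, and let $\epsilon\colon Z(F_v)\to\kk^\times$ be a smooth character. Write $\bar\cS_v=C_c^\infty(F_v^n,\kk)$, and let $\bar\cS_v[\epsilon]$ be the subspace on which $U_v$ acts by $\epsilon$.

\begin{defn}
Let $\Pi_v(\epsilon)$ be the largest quotient of $\bar\cS_v[\epsilon]$ on which $Z(F_v)$ acts by $\epsilon$, and let $[\phi]$ denote the class of $\phi$ in it. A nonzero $\phi\in\bar\cS_v[\epsilon]$ is \emph{decomposable} if $\phi(x)=\phi_1(x_1)\cdots\phi_n(x_n)$.
\end{defn}

The factors of a decomposable vector are automatically eigenvectors of $U_v$.

\begin{prop}\label{prop:local}
Suppose $n\geq2$. Let $M$ be a $\kk$-vector space and let $y\in\Pi_v(\epsilon)\otimes M$ be nonzero. Then $\kk[G(F_v)]\,y$ contains an element $[\phi]\otimes m$ with $\phi$ decomposable and $m\neq0$.
\end{prop}

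\subsubsection{The non-split case}
Here $U_v=Z(F_v)$ and $\Pi_v(\epsilon)=\bar\cS_v[\epsilon]$.

\begin{lem}\label{lem:multone}
If $n=1$, then $\dim\bar\cS_v[\epsilon]\leq1$.
\end{lem}
\begin{proof}
We use Gelfand's trick, over $\C$ or over $\kk$. The map $f\mapsto\int f(x)\rho(x)\,dx$ identifies $C_c^\infty(W_v)$, under twisted convolution, with the algebra of operators having a kernel in $C_c^\infty(X_v\times X_v)$. This identification is $U_v$-equivariant. Since $E(\bar x,\bar y)=-E(x,y)$, the map $f(x)\mapsto f(\bar x)$ is an anti-automorphism. It fixes the $U_v$-invariant functions, because $\bar x\in U_vx$. So the operators with such a kernel which commute with $U_v$ form a commutative algebra. Over $\C$, unitarity now implies that each character of $U_v$ occurs at most once in $\cS_v$.

Write $U_v=U'\times U''$, where $U'$ has pro-order prime to $p$ and $U''$ is a finite cyclic $p$-group. Let $e$ be the projector for the Teichm\"uller lift of $\epsilon|_{U'}$. It is an orthogonal projector of finite rank, so it has a kernel in $C_c^\infty(X_v\times X_v)$. It preserves the $\OO$-valued functions, so the kernel is $\OO$-valued. Hence $e\bar\cS_v$ is finite-dimensional, and each of its endomorphisms, composed with $e$, has a kernel in $C_c^\infty(X_v\times X_v,\kk)$.

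It follows that $\End_{U''}(e\bar\cS_v)$ is commutative. A generator of $U''$ acts unipotently on $e\bar\cS_v$, so it has at most one Jordan block. Its fixed space is $\bar\cS_v[\epsilon]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} for non-split $v$]
The span of $y$ under the compact abelian group $\prod_i\UU(W_i)(F_v)$ is finite-dimensional, so it contains an eigenvector. By Lemma \ref{lem:multone}, this eigenvector has the form $\phi_1\otimes\dots\otimes\phi_n\otimes m$.
\end{proof}

\subsubsection{The split case}
Put $\tau=\epsilon(\varpi_v)^{-1}\omega(\varpi_v)$. By \eqref{eq:split}, $\tau\phi(x)=c\,\phi(\varpi_v^{-1}x)$ for some $c\in\kk^\times$. The module $\Pi_v(\epsilon)$ is the cokernel of $1-\tau$ on $\bar\cS_v[\epsilon]$.

\begin{lem}\label{lem:noinv}
If $n\geq2$, no nonzero element of $\Pi_v(\epsilon)$ is fixed by all transvections.
\end{lem}
\begin{proof}
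For $\phi\in\bar\cS_v[\epsilon]$, define a function on $F_v^n\setminus\{0\}$ by the locally finite sums
\[
\phi^\sharp=\sum_{j\geq0}\tau^j\phi+\sum_{j<0}\tau^j(\phi-\phi(0)).
\]
The map $\phi\mapsto\phi^\sharp$ is linear and $\SL_n(F_v)$-equivariant. If $\phi=(1-\tau)\phi'$, the sums telescope and $\phi^\sharp=\phi'(0)$. Conversely, suppose that $\phi^\sharp$ is constant. The second sum vanishes near $0$, so the first extends to some $\phi'\in\bar\cS_v[\epsilon]$, and $\phi=(1-\tau)\phi'$. Thus $[\phi]=0$ if and only if $\phi^\sharp$ is constant.

If a transvection $u$ fixes $[\phi]$, then $\phi^\sharp\circ u-\phi^\sharp$ is constant. The constant is zero, because $u$ fixes a nonzero vector. The transvections generate $\SL_n(F_v)$, which is transitive on nonzero vectors. So if they all fix $[\phi]$, then $\phi^\sharp$ is constant and $[\phi]=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local} for split $v$]
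By Lemma \ref{lem:noinv}, there is a transvection $u$ with $(u-1)y\neq0$. After replacing $y$ by a translate, we may assume that $u$ fixes the hyperplane $x_1=0$ pointwise. Then $(u-1)y$ is represented by an $M$-valued function which vanishes on this hyperplane. Such a function is a finite sum of functions supported on the sets $\varpi_v^j\oo_v^\times\times F_v^{n-1}$. Applying $\tau^{-j}$ to the $j$-th term, we obtain a nonzero representative supported on $\oo_v^\times\times F_v^{n-1}$.

For large $N$, the linear map which fixes $x_1$ and replaces $x_i$ by $x_1+\varpi_v^Nx_i$ for $i\geq2$ moves this support into $(\oo_v^\times)^n$. The span of the resulting function under the diagonal group $(\oo_v^\times)^n$ contains an eigenfunction. On $(\oo_v^\times)^n$, this eigenfunction is a character times a nonzero element of $M$, and elsewhere it is zero.
\end{proof}

\subsection{Linear independence}
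For the rest of this section $n=1$. Let $\ell\nmid2p$ be a prime which splits completely in $K$, and let $v=w\bar w$ be a place above $\ell$. We identify $X_v$ and $Y_v$ with $\Q_\ell$ in such a way that $\rho(t)$ is multiplication by $\psi(tx)$. Call a subset of $Y_v$ \emph{thick} if it contains a translate of $\ell^{-m}\Z_\ell$ for every $m$. An intersection of finitely many translates of a thick set is thick.

\begin{lem}\label{lem:independence}
Let $a_1,\dots,a_N\in K_w^\times$ be distinct modulo $K^\times$, where $N\geq1$. Let $\vt_1,\dots,\vt_N\in\bar\cT$ be nonzero. Then the function $t\mapsto\sum_i\Theta(\rho(a_it)\vt_i)$ does not vanish identically on any thick set.
\end{lem}
\begin{proof}
Write $a_i=\sum_jc_{ij}b_j$, where $c_{ij}\in\OO_K$ and $b_1,\dots,b_s\in K_w$ are linearly independent over $K$. After rescaling $t$, we may assume $b_j\in\Z_\ell$. For an even lattice $L$, put $B_L=\bar A_L^s$ and define
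\[
\iota\colon Y_v\to B_L,\quad t\mapsto(b_jt)_j,\qquad
\alpha_i\colon B_L\to\bar A_L,\quad(y_j)_j\mapsto\sum_jc_{ij}y_j .
\]
Each $\alpha_i$ is surjective, and $\alpha_i\iota(t)=a_it$.

We first show that $\iota(Y_v)$ is Zariski dense. It is a divisible $\OO_K$-module, so its closure $B'$ is an $\OO_K$-stable abelian subvariety. Since $[K:\Q]=2\dim\bar A_L$, the object $\bar A_L$ is simple in the isogeny category of abelian varieties with $K$-action, and its endomorphism ring there is $K$. If $B'\neq B_L$, some nonzero $(e_j)\in\OO_K^s$ therefore defines a map $B_L\to\bar A_L$ which kills $B'$. This gives $\sum e_jb_j=0$, which is impossible.

Every thick set $\mathcal X$ has dense image as well. Indeed, let $V$ be the closure of $\iota(\mathcal X)$. The closed sets $\{y:y+\iota(\ell^{-m}\Z_\ell)\subset V\}$ are non-empty and decrease with $m$. They stabilize, so $V$ contains a translate of $\iota(Y_v)$.

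Now suppose that the sum vanishes on a thick set $\mathcal X$. We adapt the usual Casoratian argument for difference equations. An element $u\in Y_v$ acts on the field $\mathcal K=\bigcup_L\kk(B_L)$ through translation by $\iota(u)$, written $f\mapsto f^u$. By Lemma \ref{lem:norm}, the elements
\[
r_{i,u}=\alpha_i^*\big(\rho(a_iu)\vt_i/\vt_i\big)\in\mathcal K^\times
\quad\text{satisfy}\quad r_{i,u+u'}=r_{i,u}^{u'}\,r_{i,u'} .
\]
Take $u_1,\dots,u_N\in Y_v$ and a small lattice $L$. The determinant $\det(\alpha_i^*\rho(a_iu_j)\vt_i)$ is a section of $\bigotimes_i\alpha_i^*\bar\cL_L$. Its value at $\iota(t)$, in a basis of the fibre, is $\det\big(\Theta(\rho(a_i(t+u_j))\vt_i)\big)$. This vanishes on the thick set $\bigcap_j(\mathcal X-u_j)$, so the section is zero. Hence the $N$ functions $u\mapsto r_{i,u}$ are linearly dependent over $\mathcal K$.

Choose a shortest relation $\sum_ig_ir_{i,u}=0$. It has at least two terms, so after renumbering we may assume $g_1=1$ and $g_2\neq0$. Translation by $u'$ gives another relation, with coefficients $g_i^{u'}/r_{i,u'}$. By minimality the two relations are proportional. Thus $g_2^{u}/g_2=r_{2,u}/r_{1,u}$ for all $u$.

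Fix $L$ such that $g_2$, $\vt_1$ and $\vt_2$ are defined at level $L$. The last identity shows that the divisor
\[
\dv g_2+\alpha_1^*\dv\vt_1-\alpha_2^*\dv\vt_2
\]
on $B_L$ is invariant under $\iota(Y_v)$, since invariance can be checked after pull-back by an isogeny. By density the divisor is zero, so $\alpha_1^*\bar\cL_L\cong\alpha_2^*\bar\cL_L$.

As $a_1/a_2\notin K$, there is $(e_j)\in\OO_K^s$ with $\sum_jc_{1j}e_j=0$ and $\sum_jc_{2j}e_j\neq0$. Under the map $(e_j)\colon\bar A_L\to B_L$, the first bundle pulls back to a trivial bundle and the second to an ample one. This is a contradiction.
\end{proof}

\subsection{Toric periods in rank one}
Put $\Gamma=\fC/U^v$. For $m\geq1$, the group $\Gamma_m=1+\ell^m\Z_\ell\subset U_v$ embeds in $\Gamma$ with finite index. Hence the torsion subgroup $\Delta$ of $\Gamma$ is finite, and $\Gamma/\Delta\cong\Z_\ell$.

Write $\bar\cT=\bar\cS_v\otimes\bar\cT^v$. Let $\mu\colon\fC\to\kk^\times$ be a smooth character, and let $\xi\in\bar\cT^v$ be a nonzero vector on which $U^v$ acts by $\mu$. For $f\in\bar\cS_v$ put
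\[
D_h(f)=\mu(h)^{-1}\Theta(\omega(h)(f\otimes\xi)).
\]
This depends only on the image of $h\in Z(\A_f)$ in $\Gamma$. Choose $m_0\geq1$ such that $\mu$ and $\lambda_v$ are trivial on $\Gamma_{m_0}$. For a locally constant function $\Psi$ on $\Gamma$, for $j\geq m_0$ and for large $m$, we have by \eqref{eq:split}
\begin{equation}\label{eq:period}
P(\Psi):=\sum_{h\in\Gamma/\Gamma_m}\Psi(h)D_h(\id_{\Gamma_m})=\sum_{h\in\Gamma/\Gamma_j}D_h\big(\Psi(h\,\cdot)\id_{\Gamma_j}\big).
\end{equation}

\begin{prop}\label{prop:rankone}
We have $P(\nu)\neq0$ for all but finitely many smooth characters $\nu\colon\Gamma/\Delta\to\kk^\times$.
\end{prop}
\begin{proof}
\emph{Step 1: Frobenius.} For $h\in Z(\A_f)$, let $h_w\in K_w^\times$ be its component at $w$. For any $f\in\bar\cS_v$ we have
\begin{equation}\label{eq:Dh}
D_h(\psi(t\,\cdot)f)=\Theta(\rho(h_wt)\vt_{h,f}),\qquad\vt_{h,f}=\mu(h)^{-1}\omega(h)(f\otimes\xi).
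\end{equation}
Let $f=\id_{\Z_\ell}$, and let $h$ run over representatives of $\Gamma/\Gamma_{m_0}$. Choose $L$ such that all these $\vt_{h,f}$ are sections of $\bar\cL_L$. Choose a finite field $\mathbf F_q$ over which $\bar A_L$, its $\OO_K$-action, the rigidified bundle $\bar\cL_L$ and these sections are defined. The $q$-Frobenius acts on $\bar A_L[w^\infty]\cong\Q_\ell/\Z_\ell$ by some $a\in\Z_\ell^\times$. It permutes the reductions of the bases $s_t(t)$, since these are determined by \eqref{eq:beta} and the rigidification. Therefore
\[
D_h(\psi(t\,\cdot)\id_{\Z_\ell})^q=D_h(\psi(at\,\cdot)\id_{\Z_\ell}).
\]
Replace $q$ by a power, so that $a$ and $q$ lie in $\Gamma_{m_0}$, and put $b=a/q$. By Fourier expansion, $D_h(f)^q=D_h(f(b\,\cdot)^q)$ for every $f$ supported on $\Z_\ell$. Then \eqref{eq:period} with $j=m_0$ gives
\[
P(\nu)^q=\nu(b)^qP(\nu^q).
\]

\emph{Step 2: vanishing on a thick set.} Let $\ell^d$ be the exact power of $\ell$ dividing $q-1$, so that $d\geq m_0$. Suppose that $P(\nu)=0$ and that $\nu$ has large order. Then $\ker\nu=\Delta\Gamma_m$ with $m\geq2d$. By Step 1, $P$ vanishes on all the characters $\nu^{q^i}$. The powers of $q$ are dense in $1+\ell^d\Z_\ell$, so these are exactly the characters of $\Gamma/\Delta$ which agree with $\nu$ on $\Gamma_{m-d}$. By Fourier inversion, $P(\Psi)=0$ whenever
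\begin{equation}\label{eq:equiv}
\Psi(hy)=\Psi(h)\nu(y)\qquad(h\in\Gamma,\ y\in\Delta\Gamma_{m-d}).
\end{equation}

As $m\geq2d$, there is $t_\nu\in\ell^{-m}\Z_\ell$ with $\nu(1+y)=\psi(t_\nu y)$ for $y\in\ell^{m-d}\Z_\ell$. Let $t\in t_\nu+\ell^{d-m}\Z_\ell$. Define $\Psi(hx)=\psi(tx)$ for $h\in\Delta$ and $x\in\Gamma_d$, and $\Psi=0$ outside $\Delta\Gamma_d$. This function satisfies \eqref{eq:equiv}. Hence \eqref{eq:period} with $j=d$ and \eqref{eq:Dh} give
\begin{equation}\label{eq:relation}
\sum_{h\in\Delta}\Theta(\rho(h_wt)\vt_h)=0,\qquad\vt_h=\vt_{h,\id_{\Gamma_d}}\neq0,
\end{equation}
where we have fixed representatives of $\Delta$ in $Z(\A_f)$. The $\vt_h$ do not depend on $\nu$. So if $P(\nu)=0$ for infinitely many $\nu$, then \eqref{eq:relation} holds on a thick set.

\emph{Step 3: conclusion.} By Lemma \ref{lem:independence}, it remains to show that the elements $h_w$, $h\in\Delta$, are distinct modulo $K^\times$. Suppose that $h$ represents an element of $\Delta$ and that $h_w=\alpha\in K^\times$. Write $h^N=\gamma u$ with $N\geq1$, $\gamma\in Z(F)$ and $u\in U^v$. Then $\alpha^N=\gamma$. So $\alpha\bar\alpha$ is a totally positive root of unity, and $\alpha\in Z(F)$. Now $h/\alpha$ is trivial at $v$, and its $N$-th power lies in $U^v$. Since $U^v$ is maximal compact, $h/\alpha\in U^v$. Thus $h$ is trivial in $\Gamma$.
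\end{proof}

\section{Construction of Hida families}

From now on $n\geq2$. Fix a vector $\phi_\cQ=\otimes_{i=1}^n\phi_{\cQ,i}\in\cS_\cQ$, where each $\phi_{\cQ,i}$ is an eigenvector of $U_\cQ$ of norm one in the space attached to $W_i$. When $\cQ=\emptyset$, this is a scalar, which normalizes the theta kernel as in Remark \ref{rem:period}.

\subsection{Hida families}
Let $V\subset U^\cP$ be an open subgroup, and let $R$ be a quotient of $\OO[U^\cP/V]$ which is free over $\OO$. For example, $R$ may be the whole group ring, or the quotient $\OO$ defined by a character. Put
\[
\I_r=R\otimes_{\OO[U^\cP/V]}\OO[\fC/VJ_r],\qquad\I=\varprojlim_r\I_r,
\]
and let $\langle h\rangle$ denote the image of $h\in Z(\A_f)$. A continuous character of $\fC/V$ whose restriction to $U^\cP$ factors through $R$ extends to $\I$. If it takes values in $\kk^\times$, we call it a \emph{branch}. A character $\eta$ of weight $k$ is \emph{admissible} if $\hat\eta$ extends to $\I$ in this way.

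Let $I_r$ be the group of $b\in\GL_n(\oo_\cP)$ with $b_{1j}\equiv0\bmod p^r$ for $j>1$. For $v\in\cP$, define the Hecke operator
\[
\mathbf U_vf(g)=\sum_{y\in(\oo_v/\varpi_v)^{n-1}}f\left(g\begin{pmatrix}1&0\\y&\varpi_v\id_{n-1}\end{pmatrix}\right).
\]

\begin{defn}
An $\I$-adic form is a function $\cF\colon G(F)\backslash G(\A_f)\to\I$, invariant under an open subgroup of $G(\A_f^\cP)$, whose image $\cF_r$ in $\I_r$ satisfies
\[
\cF_r(gb)=\langle b_{11}\rangle\cF_r(g)\qquad(b\in I_r,\ r\geq2).
\]
It is a \emph{Hida family} if each $\cF_r$ is fixed by the ordinary projector $\lim_m(\prod_{v\in\cP}\mathbf U_v)^{m!}$. It is \emph{primitive} if $\bar\eta\circ\cF\neq0$ for every branch $\bar\eta$.
\end{defn}

For $n=2$ and $\cQ=\emptyset$, these are the notions used in \cite{Lee24}, written in the coordinates at $\bar w$ and with coefficients extended to $\OO$.

\subsection{Family of theta lifts}

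\begin{defn}
A \emph{tame datum} is a function $\phi\in C_c^\infty((\A_f^p)^n,R)$ such that
\[
\omega(u)(\phi_\cQ\otimes\phi)=\langle u\rangle(\phi_\cQ\otimes\phi)\qquad(u\in U^\cP).
\]
We write $\phi_\eta$ and $\phi_{\bar\eta}$ for its images under an admissible character and under a branch.
\end{defn}

For an admissible $\eta$ of weight $k$, put
\[
\Phi_\eta=\varphi^{(k)}\otimes\phi_{\cP,\eta}\otimes\phi_\cQ\otimes\phi_\eta,\qquad
\phi_{\cP,\eta}(x)=\eta_\cP(x_1)^{-1}\id_{\oo_\cP^\times\times\oo_\cP^{n-1}}(x).
\]

\begin{thm}\label{thm:family}
For every tame datum $\phi$ there is a Hida family $\cF_\phi$ such that
\[
\hat\eta(\cF_\phi(g))=\Omega^{-k}\,\theta_{\Phi_\eta}(\eta)(g)\qquad(g\in G(\A_f^\cP))
\]
for every admissible $\eta$ of weight $k\in\Z_{\geq0}[\Sigma_\cP]$. It satisfies $\mathbf U_v\cF_\phi=\lambda_v(\varpi_v)^{n-1}\cF_\phi$ for $v\in\cP$.
\end{thm}

The specializations are continuous, so by weak approximation they are determined by their values on $G(\A_f^\cP)$.

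\begin{proof}
Let $\phi_{\cP,r}$ be the characteristic function of $J_r\times\oo_\cP^{n-1}$, and put $\vt_r=\phi_{\cP,r}\otimes\phi_\cQ\otimes\phi$. By Proposition \ref{prop:isometry}, $\Theta(\omega(g)\vt_r)\in R$ for all $g\in G(\A_f)$. Define
\begin{equation}\label{eq:family}
\cF_r(g)=\sum_{h\in C_r}\langle h\rangle^{-1}\,\Theta(\omega(gh)\vt_r)\in\I_r .
\end{equation}
Each term depends only on the class of $h$, and $\cF_r$ is left $G(F)$-invariant. The kernel of $C_{r+1}\to C_r$ is $J_r/J_{r+1}$, and $\vt_r=\sum_{a\in J_r/J_{r+1}}\omega(a)\vt_{r+1}$. Hence the $\cF_r$ are compatible. Let $\cF_\phi$ be their limit.

For $b\in I_r$ we have $\omega(b)\vt_r=\omega(b_{11})\vt_r$, so $\cF_\phi$ is an $\I$-adic form. The images of $J_r\times\oo_\cP^{n-1}$ under the matrices defining $\mathbf U_v$ form a partition of this set. By \eqref{eq:split}, $\cF_\phi$ has the stated eigenvalues. They are units, so $\cF_\phi$ is a Hida family.

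Choose representatives $h_j$ of $\fC/U$ which are trivial at $\cP$. The map $(h_j,a)\mapsto h_ja$ from $\{h_j\}\times\oo_\cP^\times/J_r$ to $C_r$ is surjective, with fibres of size $w_K$. For $g\in G(\A_f^\cP)$, put $\vt^j=\omega(gh_j)(\id_{\oo_\cP^n}\otimes\phi_\cQ\otimes\phi_\eta)$. Applying $\hat\eta$ turns the sums \eqref{eq:family} into Riemann sums, and in the limit
\[
\hat\eta(\cF_\phi(g))=\frac1{w_K}\sum_j\eta(h_j)^{-1}\int_{\oo_\cP^\times\times\oo_\cP^{n-1}}\hat\eta(x_1)^{-1}\,d\mm_{\vt^j}.
\]
The integrand is $x_1^k\phi_{\cP,\eta}(x)$. By Proposition \ref{prop:measure}, applied to $\phi_{\cP,\eta}\cdot\vt^j$, and by \eqref{eq:derivative}, the integral equals $\Omega^{-k}\Theta_\A(\omega(gh_j)\Phi_\eta)$. Finally, $Z(F_\infty)U$ acts on $\Phi_\eta$ by $\eta$, so
\[
\theta_{\Phi_\eta}(\eta)(g)=\frac1{w_K}\sum_j\eta(h_j)^{-1}\Theta_\A(\omega(gh_j)\Phi_\eta).\qedhere
\]
\end{proof}

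\subsection{Primitivity and toric periods}
Let $\bar\eta\colon\fC\to\kk^\times$ be a smooth character through which $U_\cQ$ acts on the reduction of $\phi_\cQ$. It is trivial on the pro-$p$ group $J_2$. If $U^\cP J_2$ acts on $\vt\in\bar\cT$ by $\bar\eta$, put
\[
\bar\theta(\vt)(g)=\sum_{h\in C_2}\bar\eta(h)^{-1}\Theta(\omega(gh)\vt).
\]
The map $\bar\theta$ is $G(\A_f)$-equivariant, and its image has central character $\bar\eta$. Therefore $\phi\mapsto\bar\theta(\phi_{\cP,2}\otimes\phi_\cQ\otimes\phi)$ induces a $G(\A_f^p)$-equivariant map
\begin{equation}\label{eq:modp}
\Pi(\bar\eta):={\bigotimes_{v\nmid p}}'\,\Pi_v(\bar\eta_v)\longrightarrow C^\infty(G(F)\backslash G(\A_f),\kk).
\end{equation}
If $\phi$ is a tame datum and $\bar\eta$ is a branch, then by \eqref{eq:family} this map sends $[\phi_{\bar\eta}]$ to $\bar\eta\circ\cF_\phi$.

\begin{prop}\label{prop:key}
Let $\phi=\otimes_{v\nmid p}\phi_v$, where every $\phi_v\in\bar\cS_v[\bar\eta_v]$ is decomposable. Then the image of $[\phi]$ under \eqref{eq:modp} is nonzero.
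\end{prop}
\begin{proof}
Let $\mathcal V\subset\bar\cT$ be the $G(\A_f)$-module generated by $\phi_{\cP,2}\otimes\phi_\cQ\otimes\phi$. It suffices to find $\vt\in\mathcal V$ with $\bar\theta(\vt)\neq0$. Choose a prime $\ell\nmid2p$ which splits completely in $K$, and a place $v\mid\ell$ such that $\phi_v=\id_{\Z_\ell^n}$.

Consider the element of $G(F_\cP)$ which fixes $x_1$ and replaces $x_i$ by $x_1+p^2x_i$ for $i\geq2$. It carries $\phi_{\cP,2}$ to a unit multiple of $\id_{J_2^n}$. Hence $\mathcal V$ contains
\[
\phi_v\otimes\xi'_1\otimes\dots\otimes\xi'_n,
\]
where $\xi_i'$ is a nonzero eigenvector of $U^{\cP,v}$ in the space $\bar\cT^v$ attached to $W_i$, with component $\id_{J_2}$ at $\cP$.

In this vector we may replace $\phi_v$ by any $\Z_\ell^\times$-invariant function in $C_c^\infty(\Q_\ell^n\setminus\{0\},\kk)$ without leaving $\mathcal V$. Indeed, the translates of $\phi_v$ give the characteristic functions of all lattices. For a lattice $M$ and $x\notin M$, we have
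\[
\Z_\ell^\times x+M=(\Z_\ell x+M)\setminus(\ell\Z_\ell x+M).
\]

The group $U^\cP J_2$ embeds in $\fC$, and $\kk^\times$ is divisible. So the eigencharacter of $\xi_i'$ extends to a smooth character $\mu_i$ of $\fC$. The product of the eigencharacters is the restriction of $\bar\eta$, so we may take $\mu_1=\bar\eta(\mu_2\cdots\mu_n)^{-1}$. Put
\[
\xi_i=\sum_{a\in\oo_\cP^\times/J_2}\mu_i(a)^{-1}\omega(a)\xi_i' .
\]
The terms have disjoint supports, so $\xi_i\neq0$. The group $U^v$ acts on $\xi_i$ by $\mu_i$. Let $P_i$ be the period \eqref{eq:period} attached to $(W_i,\mu_i,\xi_i)$.

Take a character $\nu$ of $\Gamma/\Delta$, and put $\nu_1=\nu^{1-n}$ and $\nu_2=\dots=\nu_n=\nu$. Since $n\geq2$, Proposition \ref{prop:rankone} shows that $P_i(\nu_i)\neq0$ for all $i$ once $\nu$ has large order. Fix such a $\nu$. The characters $\mu_i'=\mu_i\nu_i^{-1}$ still have product $\bar\eta$. For large $m$, put
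\[
f_i=\sum_{a\in\Z_\ell^\times/\Gamma_m}\mu_i'(a)^{-1}\omega(a)\id_{\Gamma_m},\qquad\vt_i=f_i\otimes\xi_i' .
\]
Both $U^\cP J_2$ and $U^v\Gamma_m$ embed in $\fC$. Expanding $f_i$ and $\xi_i$, we therefore obtain
\begin{equation}\label{eq:unfold}
\sum_{h\in C_2}\mu_i'(h)^{-1}\Theta(\omega(h)\vt_i)
=\sum_{h\in\fC/U^{\cP,v}J_2\Gamma_m}\mu_i'(h)^{-1}\Theta\big(\omega(h)(\id_{\Gamma_m}\otimes\xi_i')\big)
=P_i(\nu_i).
\end{equation}

The group $U_v$ acts by $\bar\eta$ on both $f_1\otimes\dots\otimes f_n$ and $\id_{\Z_\ell^n}$. By \eqref{eq:split}, the first function is therefore $\Z_\ell^\times$-invariant. Hence $\vt=\vt_1\otimes\dots\otimes\vt_n$ lies in $\mathcal V$. By \eqref{eq:unfold}, the function $\bar\theta(\vt)$ has the toric period
\[
\sum_{t_2,\dots,t_n\in C_2}\ \prod_{i=2}^n\mu_i'(t_i)^{-1}\cdot\bar\theta(\vt)\big(\diag(1,t_2,\dots,t_n)\big)=\prod_{i=1}^nP_i(\nu_i)\neq0 .\qedhere
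\]
\end{proof}

\begin{thm}\label{thm:injective}
The map \eqref{eq:modp} is injective. In particular, for a tame datum $\phi$ and a branch $\bar\eta$, we have $\bar\eta\circ\cF_\phi\neq0$ if and only if $[\phi_{\bar\eta}]\neq0$ in $\Pi(\bar\eta)$.
\end{thm}
\begin{proof}
The kernel is stable under $G(\A_f^p)$. Suppose that it contains a nonzero element. This element has the form $y\otimes\bigotimes_{v\notin S}[\id_{\oo_v^n}]$, where $S$ is finite and $y\in\bigotimes_{v\in S}\Pi_v(\bar\eta_v)$ is nonzero. Apply Proposition \ref{prop:local} at one place of $S$, taking for $M$ the tensor product over the other places. Apply it again to the resulting $m\in M$ at a second place, and so on. We find in the kernel the class of a tensor product of decomposable vectors. This contradicts Proposition \ref{prop:key}.
\end{proof}

\begin{cor}\label{cor:primitive}
Let $\phi=\otimes_{v\nmid p}\phi_v$ be a tame datum. Suppose that each $\phi_v$ is nonzero on every branch, and that $\phi_v$ is a product of functions of one variable when $v$ splits in $K$. Then $\cF_\phi$ is primitive. Every specialization of $\cF_\phi$ is nonzero modulo $\fm$, and $\I\cF_\phi$ is a free direct summand of the module of Hida families.
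\end{cor}
\begin{proof}
Fix a branch $\bar\eta$. The local components of $\phi_{\bar\eta}$ are decomposable outside a finite set of non-split places. By Proposition \ref{prop:local} at those places, the module generated by $[\phi_{\bar\eta}]$ contains a class as in Proposition \ref{prop:key}. Hence $\bar\eta\circ\cF_\phi\neq0$. Every specialization reduces to a branch, which gives the second assertion.

The kernel of $\I\to\I_2$ lies in the Jacobson radical, and $\I_2$ is finite over $\OO$. So the maximal ideals of $\I$ are the kernels of the branches, and the values of $\cF_\phi$ generate the unit ideal. Some $\I$-linear combination of evaluations therefore sends $\cF_\phi$ to $1$.
\end{proof}

\begin{rem}\label{rem:exist}
Suppose that a character $\eta$ of weight $k$ has a nonzero theta lift to $G$. Then $\eta|_{U_v}$ occurs in $\cS_v$ for every $v$. In characteristic zero, the corresponding eigenspace is spanned by tensor products of eigenvectors attached to the $W_i$. Choose such a product at each $v\notin\cP$, equal to $\id_{\oo_v^n}$ for almost all $v$, and scale the factors to norm one. With $R=\OO$, this gives a datum as in Corollary \ref{cor:primitive}. Thus some theta lift of $\eta$ lies in a primitive Hida family.

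For the setting of \cite{Lee24}, let $\mathfrak s$ be a product of split primes not dividing $p$ or the conductor of $\chi$. One takes $R=\OO[(\OO_F/\mathfrak s)^\times]$ and $\phi_v(x)=\langle x_1\rangle^{-1}\id_{\oo_v^\times}(x_1)\id_{\oo_v}(x_2)$ for $v\mid\mathfrak s$. These functions satisfy the conditions of the corollary.
\end{rem}

\begin{rem}
Some condition at the split places is necessary. If $v\nmid p$ splits and $\bar\eta_v\equiv\lambda_v^n\bmod\fm$, then the characteristic function of $\oo_v^n\setminus\varpi_v\oo_v^n$ equals $(1-\tau)\id_{\oo_v^n}$. It is nonzero modulo $\fm$, but its class in $\Pi_v(\bar\eta_v)$ vanishes.
\end{rem}

\end{document}
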